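\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[top=25mm, bottom=30mm, left=30mm, right=30mm]{geometry}

\newtheorem{df}{\bf Definition}[section]
\newtheorem{thm}[df]{\bf Theorem}
\newtheorem{lem}[df]{\bf Lemma}
\newtheorem{prop}[df]{\bf Proposition}
\newtheorem*{known}{\bf Theorem}
\newtheorem{thmA}{\bf Theorem}
\newtheorem{corA}[thmA]{\bf Corollary}
\renewcommand{\thethmA}{\Alph{thmA}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
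\newcommand{\cT}{\mathcal{T}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\title{\bf Haagerup and St\o rmer's conjecture\\ for generic states and for a single state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
By work of Isono and of Houdayer and Marrakchi, an automorphism of a type $\rm III_1$ factor with separable predual that preserves the unitary orbit of every normal state is modular up to an inner automorphism. We prove that the same conclusion holds for an arbitrary affine self-map of the normal state space that preserves the orbits of a non-meager set of states. More generally, we classify such maps for all von Neumann algebras with separable predual. For automorphisms of a factor that absorbs the Araki--Woods factor $R_\infty$, we show that one suitably chosen state is enough.
\end{abstract}

\section{Introduction}

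Let $M$ be a von Neumann algebra with separable predual. We denote by $\cS(M)$ the set of its normal states, which is a Polish space in the norm topology. We write $x\varphi y:=\varphi(y\,\cdot\,x)$ and $\theta(\varphi):=\varphi\circ\theta^{-1}$, and we write $\varphi\sim\psi$ if $\psi=u\varphi u^*$ for some $u\in\cU(M)$. Following Haagerup and St\o rmer \cite{HS87}, an automorphism $\theta$ is \textit{pointwise inner} if $\theta(\varphi)\sim\varphi$ for all $\varphi\in\cS(M)$. Inner automorphisms and modular automorphisms have this property.

Haagerup and St\o rmer classified the pointwise inner automorphisms of all factors that are not of type $\rm III_1$ \cite{HS87,HS88}. Their conjecture for the remaining case is now a theorem.

\begin{known}[\cite{Is23,HM26}]
Every pointwise inner automorphism of a type $\rm III_1$ factor with separable predual is of the form $\Ad(u)\circ\sigma_t^\varphi$.
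\end{known}

This was proved for the Araki--Woods factor $R_\infty$ in \cite{HS91}, for a large class of almost periodic factors in \cite{HI22}, and for factors with trivial bicentralizer by Isono \cite{Is23}. Houdayer and Marrakchi \cite[Theorem C]{HM26} then showed that the bicentralizer is always trivial.

In this article we weaken both hypotheses of this theorem: that the map on states comes from an automorphism, and that it preserves every orbit. We need two definitions. An automorphism $\theta$ is \textit{inner in the core} if $\theta=\Ad(U)|_M$ for a unitary $U$ in the continuous core of $M$. A \textit{partial transposition} is a map $j\colon M\to M$ that is the usual transposition on a type I direct summand $\bigoplus_n Z_n\ovt\B(\ell^2_n)$, with $Z_n$ abelian, and is the identity on the complement. The summand may be zero, and $j=\id$ if $M$ has no type I summand.

\begin{thmA}\label{thmA}
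Let $M$ be a von Neumann algebra with separable predual and let $T\colon\cS(M)\to\cS(M)$ be an affine map. The following conditions are equivalent.
\begin{enumerate}
\item We have $T(\varphi)\sim\varphi$ for every $\varphi\in\cS(M)$.
\item The set $\{\varphi\in\cS(M)\mid T(\varphi)\sim\varphi\}$ is not meager.
\item There are an automorphism $\theta$ that is inner in the core and a partial transposition $j$ such that $T(\varphi)=\theta(\varphi\circ j)$ for all $\varphi\in\cS(M)$.
\end{enumerate}
\end{thmA}

The map $T$ is not assumed to be injective, surjective or completely positive. For type $\rm III_1$ factors we obtain the following dichotomy.

\begin{corA}\label{corB}
Let $M$ be a type $\rm III_1$ factor with separable predual and let $T\colon\cS(M)\to\cS(M)$ be affine. Then either $T$ is induced by the composition of an inner and a modular automorphism, or $T(\varphi)\not\sim\varphi$ for all $\varphi$ in a dense $G_\delta$ subset of $\cS(M)$.
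\end{corA}

One cannot replace ``not meager'' by ``dense'' in item (2), even for automorphisms. Indeed, in a type $\rm III_1$ factor every orbit is dense \cite{CS78}, and the flip of $R_\infty\ovt R_\infty$ preserves many faithful states. Our second theorem shows that a well chosen orbit can nevertheless detect all non-modular automorphisms at once.

\begin{thmA}\label{thmC}
Let $M$ be a factor with separable predual such that $M\cong M\ovt R_\infty$. Then there is a faithful state $\Omega\in\cS(M)$ such that, for every $\theta\in\Aut(M)$,
$$\theta(\Omega)\sim\Omega\quad\Longleftrightarrow\quad\theta=\Ad(u)\circ\sigma_t^\Omega\ \text{ for some }u\in\cU(M),\ t\in\R.$$
\end{thmA}

This applies to $R_\infty$, and to $M_0\ovt R_\infty$ for any factor $M_0$ with separable predual. It does not follow from Corollary \ref{corB}, because the exceptional set there depends on the automorphism. Corollary \ref{corB} does give the conclusion of Theorem \ref{thmC} for type $\rm III_1$ factors whose outer automorphism group is countable modulo the modular group. We do not know whether one state suffices for every type $\rm III_1$ factor. For affine maps one state never suffices, as constant maps show.

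We comment on the proofs. The key lemma of \cite{Is23} uses measurable selection and Lusin's theorem to find nearby states whose implementing unitaries are close. We borrow this idea and apply it to the whole state space. The new point is that Connes cocycles are then controlled \textit{uniformly in time}, and this estimate passes from generic states to all nearby faithful states. Averaging over time shows that the dual of $T$ acts trivially on an asymptotic centralizer (Proposition \ref{prop-key}). Comparing this for a state and its unitary conjugates, we deduce that $T$ comes from an endomorphism. We finish with a $2\times2$ matrix argument and relative bicentralizers, as in \cite{Is23}. Here we use Marrakchi's relative bicentralizer conjecture \cite{Ma23}, which was recently proved in \cite{OA26,Zh26}.

The proof of Theorem \ref{thmC} does not use these recent results on bicentralizers. We encode a generator of the factor in almost centralizing Toeplitz operators, and use them to build a Cantor set of states. The states are then integrated into a single one. The ergodic states of Marrakchi and Vaes \cite{MV23} keep the different pieces apart.

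\tableofcontents

\section{Preliminaries}

All functionals are normal. We put $\|x\|_\varphi:=\varphi(x^*x)^{1/2}$ and $e^\perp:=1-e$. Unitary groups carry the strong topology.

\subsection*{Modular theory and Connes cocycles}

We refer to \cite{Ta03}. For a faithful state $\varphi$, the core is $C_\varphi(M)=M\rtimes_{\sigma^\varphi}\R$, with canonical unitaries $\lambda_t$ and dual action $\widehat\sigma$. The relative commutant theorem \cite{CT77} states that $M'\cap C_\varphi(M)=\cZ(C_\varphi(M))$. For faithful $\psi,\psi'\in M_*^+$, the elements $[D\psi':D\psi]_t$ and $\sigma^\psi_t(x)$ depend $*$-strongly continuously on $(\psi',\psi)$, uniformly for bounded $t$ \cite[Section IX.1]{Ta03}. We put
\begin{align*}
I(\psi',\psi)&:=\{x\in M\mid [D\psi':D\psi]_t\,\sigma_t^\psi(x)=x\text{ for all }t\}\\
&\phantom{:}=\{x\in M\mid \psi'(xy)=\psi(yx)\text{ for all }y\in M\}.
\end{align*}
This is an off-diagonal corner of the centralizer of $\psi\oplus\psi'$ on $M\otimes\M_2$. A unitary $u$ belongs to it if and only if $\psi'=u\psi u^*$.

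Fix a faithful state $\varphi$ and let $\AC_\varphi(M)$ be the set of bounded sequences $(a_n)_n$ in $M$ with $\|a_n\varphi-\varphi a_n\|\to0$. For bounded sequences we write $x_n\approx y_n$ if $\|x_n-y_n\|_\varphi\to0$. This relation is preserved by automorphisms, by left multiplication by bounded sequences, and by right multiplication by a fixed element or by an element of $\AC_\varphi(M)$. If $\psi_n\to\varphi$ are faithful states, we may use $\|\cdot\|_{\psi_n}$ in its definition. Hence, for arbitrary $t_n\in\R$ and fixed $x\in M$, it is also preserved by $\sigma^{\psi_n}_{t_n}$ and by right multiplication by $\sigma_{t_n}^{\psi_n}(x)$.

\begin{lem}\label{lem-cocycle}
Let $\psi_n,\psi_n'$ be faithful states converging to a faithful state $\varphi$, and let $u_n,u_n'$ be unitaries converging to $1$. Then
$$\sup_{t\in\R}\big\|[D(u_n'\psi_n'u_n'^*):D(u_n\psi_nu_n^*)]_t-[D\psi_n':D\psi_n]_t\big\|_\varphi\to0.$$
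\end{lem}
\begin{proof}
Take any $t_n\in\R$ and put $c_n:=[D\psi_n':D\psi_n]_{t_n}$. The first cocycle at time $t_n$ equals $u_n'c_n\sigma_{t_n}^{\psi_n}(u_n'^*u_n)u_n^*\approx u_n'c_n$. With $x_n:=u_n'-1$, we have
$$\|x_nc_n\|_{\psi_n}^2=\psi_n\big(\sigma^{\psi_n'}_{-t_n}(x_n^*x_n)\big)\le\|x_n\|^2_{\psi_n'}+4\|\psi_n-\psi_n'\|\to0.$$
Thus $u_n'c_n\approx c_n$.
\end{proof}

\subsection*{Ultraproducts}

Fix a free ultrafilter $\omega$ on $\N$ and let $M^\omega$ be the Ocneanu ultrapower. For a faithful state $\varphi$ put $N_\varphi:=(M^\omega)_{\varphi^\omega}$. It consists of the elements $(a_n)_\omega$ with $\lim_\omega\|a_n\varphi-\varphi a_n\|=0$ \cite[Lemma 4.36]{AH12}, and its projections lift to sequences of projections.

A normal unital positive map $\Phi$ on $M$ need not act termwise on $M^\omega$. It does act on the Groh--Raynaud ultrapower, which is the dual of the Banach space ultrapower of $M_*$. By \cite[Theorem 3.7]{AH12}, $M^\omega$ is the corner of that algebra given by the common support $p$ of the ultrapowers of faithful states. Since $p\Phi(p^\perp)p=0$, compression by $p$ gives a normal unital positive map $\Phi^\omega$ on $M^\omega$ satisfying
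\begin{equation}\label{eq-ultra}
\varphi^\omega(a\,\Phi^\omega(x)\,b)=\lim_{n\to\omega}\varphi(a_n\Phi(x_n)b_n),\qquad a,b,x\in M^\omega,\ \varphi\in M_*.
\end{equation}
In particular $\Phi^\omega|_M=\Phi$, and $(\Phi\circ\Ad(u))^\omega=\Phi^\omega\circ\Ad(u)$ for $u\in\cU(M)$.

\begin{lem}\label{lem-M2}
If $M$ has no type $\rm I$ summand, then $N_\varphi$ contains a unital copy of $\M_2$.
\end{lem}
\begin{proof}
It suffices to approximate $\varphi$ in norm by functionals that commute with unital copies of $\M_2$. On the type II part, approximate the density of $\varphi$ by an operator with finite spectrum and halve its spectral projections.

Suppose that $M$ is of type III. We use the map $\psi\mapsto\widehat\psi$ from $M_*^+$ to $\cZ(C_\varphi(M))_*^+$ of \cite{HS87}. It is additive on functionals with orthogonal supports and invariant under conjugation by isometries. The main theorem of \cite{HS87} states that $\inf_{u\in\cU(M)}\|u\psi u^*-\varphi\|=\|\widehat\psi-\widehat\varphi\|$, and that the range of the map is the cone $\{\chi\mid\chi\circ\widehat\sigma_s\ge e^{-s}\chi\text{ for }s\ge0\}$. Take $\psi$ with $\widehat\psi=\widehat\varphi/2$ and isometries $v_1,v_2$ with $v_1v_1^*+v_2v_2^*=1$. Then $v_1\psi v_1^*+v_2\psi v_2^*$ commutes with the matrix units $v_iv_k^*$, and $\varphi$ is a limit of its unitary conjugates.
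\end{proof}

\subsection*{Relative bicentralizers}

The following is \cite[Conjecture C]{Ma23}. It was proved in \cite{Ma23} when $N$ has no type $\rm III_1$ summand, and in \cite{HM26} when $N=M$ is a type $\rm III_1$ factor. The general case was obtained independently in \cite{OA26} and \cite[Corollary C]{Zh26}.

\begin{thm}\label{thm-BC}
Let $N\subset M$ be von Neumann algebras with separable predual and with a faithful normal conditional expectation $E$. Let $\varphi$ be a faithful state on $N$, extended to $M$ by $E$. Then
$$\{x\in C_\varphi(M)\mid [x,a_n]\to0\text{ strongly for all }(a_n)_n\in\AC_\varphi(N)\}$$
is equal to $\{\lambda_t\mid t\in\R\}''\vee(N'\cap C_\varphi(M))$.
\end{thm}

For $N=M$ this algebra is abelian and commutes with all $\lambda_t$. Therefore $N_\varphi'\cap M$ is an abelian subalgebra of $M_\varphi$.

\subsection*{Positive maps}

Let $\Psi$ be a normal unital positive map on a von Neumann algebra. Write $L_y$ and $R_y$ for left and right multiplication. Let $J(\Psi)$ be the complex span of the self-adjoint elements $h$ with $\Psi(h^2)=\Psi(h)^2$. It is a $\sigma$-weakly closed Jordan $*$-subalgebra, and it consists of the elements $y$ such that
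$$\Psi\circ(L_y+R_y)=(L_{\Psi(y)}+R_{\Psi(y)})\circ\Psi,$$
see \cite[Section 2.1]{St13}. Let $D(\Psi)$ be the von Neumann subalgebra of all $y$ such that $\Psi\circ L_y=L_{\Psi(y)}\circ\Psi$ and $\Psi\circ R_y=R_{\Psi(y)}\circ\Psi$.

\begin{lem}\label{lem-positive}
Assume that $\Psi$ is the identity on a von Neumann subalgebra $N$ containing unital $2\times2$ matrix units $(e_{ik})$. Then $\Psi$ is $N$-bimodular. Moreover, if $y$ and $\Psi(y)$ are unitaries, then $y\in D(\Psi)$.
\end{lem}
\begin{proof}
For $a,b\in N$ and $c=[a,b]$, the map $\Psi$ commutes with $L_c+R_c$ and with $[L_a+R_a,L_b+R_b]=L_c-R_c$. Hence $c\in D(\Psi)$. The spaces $e_{11}Ne_{22}$ and $e_{22}Ne_{11}$ consist of commutators and generate $N$, so $N\subset D(\Psi)$.

Let $y$ and $\Psi(y)$ be unitaries. Kadison's inequality for the real and imaginary parts of $y$ gives $y\in J(\Psi)$. For $a\in N$ we have $[L_a,L_y+R_y]=L_{[a,y]}$ and $[R_a,L_y+R_y]=-R_{[a,y]}$, so $[a,y]\in D(\Psi)$. Thus $e_{ii}ye_{kk}=e_{ii}[e_{ii},y]e_{kk}\in D(\Psi)$ for $i\ne k$. Applying this to the unitary $y(e_{12}+e_{21})$ shows that also $e_{ii}ye_{ii}\in D(\Psi)$.
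\end{proof}

\section{Proof of Theorem \ref{thmA}: (2)$\Rightarrow$(3)}

Assume item (2). The map $T$ extends to a positive linear map on $M_*$, so $T(\psi)=\psi\circ\Phi$ for a normal unital positive map $\Phi$ on $M$.

\begin{lem}\label{lem-selection}
There are a nonempty open set $W\subset\cS(M)$, a comeager subset $S\subset W$ consisting of faithful states, and a continuous map $S\ni\psi\mapsto u_\psi\in\cU(M)$ such that $T(\psi)=u_\psi\psi u_\psi^*$.
\end{lem}
\begin{proof}
The set $\{(\psi,u)\mid T(\psi)=u\psi u^*\}$ is closed. Its projection to $\cS(M)$ is analytic and not meager, hence comeager in some nonempty open set $W$. The Jankov--von Neumann theorem gives a Baire measurable section, which is continuous on a comeager subset of $W$. See \cite[8.26, 8.38, 18.1, 21.6]{Ke95}. Finally, the faithful states form a dense $G_\delta$ set \cite[Section 2]{MV23}.
\end{proof}

For $\psi\in S$ put $\Phi_\psi:=\Phi\circ\Ad(u_\psi)$, so that $\psi\circ\Phi_\psi=\psi$. In particular, $\Phi$ is faithful and $T$ sends faithful functionals to faithful ones. Given $\varphi\in S$, we may replace $T$ by $u_\varphi^*T(\cdot)u_\varphi$ and thus assume that $u_\varphi=1$. This changes neither the maps $\Phi_\psi$ nor the validity of item (3).

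\begin{prop}\label{prop-key}
For every $\varphi\in S$, the map $\Phi_\varphi^\omega$ is the identity on $N_\varphi$.
\end{prop}
\begin{proof}
We may assume $u_\varphi=1$. Fix $\varepsilon>0$. By Lemma \ref{lem-cocycle}, there is an open neighborhood $V\subset W$ of $\varphi$ such that
\begin{equation}\label{eq-uniform}
\|[DT(\psi'):DT(\psi)]_t-[D\psi':D\psi]_t\|_\varphi\le\varepsilon\qquad\text{for all }t\in\R
\end{equation}
whenever $\psi,\psi'\in V\cap S$. For fixed $t$ the left hand side is continuous in $(\psi,\psi')$, and $V\cap S$ is dense in $V$. So \eqref{eq-uniform} holds for \textit{all} faithful $\psi,\psi'\in V$.

Let $\psi\in V$ be faithful and let $e\in M_\psi$ be a projection. Put $\chi:=T(\psi)$ and $\alpha:=T(e\psi e)\le\chi$. For small $r>0$, the normalization $\psi'$ of $\psi+re\psi e$ lies in $V$. The normalizing constant contributes the same scalar to both cocycles in \eqref{eq-uniform}. Hence $d_t:=[D(\chi+r\alpha):D\chi]_t$ satisfies
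$$\|d_t-((1+r)^{\ri t}e+e^\perp)\|_\varphi\le\varepsilon\qquad\text{for all }t\in\R.$$
Let $y$ be a $\sigma$-weak cluster point of $\ell^{-1}\int_0^\ell d_t\,dt$ as $\ell\to\infty$. Then $\|y\|\le1$ and $\|y-e^\perp\|_\varphi\le\varepsilon$. The cocycle identity gives $y\in I(\chi+r\alpha,\chi)$. Thus $(\chi+r\alpha)(y)=\chi(y)$, that is, $\alpha(y)=0$. Since $\|\chi-\varphi\|\le\|\psi-\varphi\|$, we get
\begin{equation}\label{eq-orth}
\psi(e\Phi(e^\perp)e)=\alpha(e^\perp-y)\le\|e^\perp-y\|_\chi\le(\varepsilon^2+4\|\psi-\varphi\|)^{1/2}.
\end{equation}

Now let $e=(e_n)_\omega\in N_\varphi$, where the $e_n$ are projections. The faithful states $\psi_n:=e_n\varphi e_n+e_n^\perp\varphi e_n^\perp$ commute with $e_n$ and converge to $\varphi$ along $\omega$. By \eqref{eq-ultra} and \eqref{eq-orth}, we have $\varphi^\omega(e\Phi^\omega(e^\perp)e)\le\varepsilon$. As $\varepsilon$ is arbitrary, $\Phi^\omega(e^\perp)\le e^\perp$. By symmetry $\Phi^\omega(e)\le e$, and therefore $\Phi^\omega(e)=e$.
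\end{proof}

It follows that $\Phi$ fixes $\cZ(M)$ pointwise, so it is $\cZ(M)$-linear and splits along direct summands. For a nontrivial central projection $z$, the dense open set $\{\psi\mid0<\psi(z)<1\}$ is homeomorphic to $\cS(Mz)\times\cS(Mz^\perp)\times(0,1)$. Hence item (2) passes to direct summands. We may therefore assume that $M$ either has no type I summand or is homogeneous of type I.

Fix a countable strongly dense set $\mathcal H$ of self-adjoint contractions in $M$, and put $\mathcal G:=\{e^{\ri sh}\mid s\in\mathbb Q,\ h\in\mathcal H\}$. Choose $\varphi\in S$ outside the meager set $\bigcup_{w\in\mathcal G}w^*(W\setminus S)w$, and assume $u_\varphi=1$. There is $0<\delta<1$ such that
$$w\varphi w^*\in S\qquad\text{for all }w\in\mathcal G_\delta:=\{w\in\mathcal G\mid\|w-1\|<\delta\}.$$
Note that $\mathcal G_\delta$ generates $M$.

\begin{lem}\label{lem-endo}
Assume that $M$ has no type $\rm I$ summand. Then there is a normal unital $*$-endomorphism $\pi$ of $M$ such that $\Phi\circ\pi=\id$ and $\pi(M)=D(\Phi)$.
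\end{lem}
\begin{proof}
Put $N:=N_\varphi$ and $B:=N'\cap M$. Recall that $B$ is abelian and $B\subset M_\varphi\subset N$. Let $E_B\colon M\to B$ be the $\varphi$-preserving expectation. By Proposition \ref{prop-key} and Lemmas \ref{lem-M2} and \ref{lem-positive}, $\Phi_\psi^\omega$ is $N_\psi$-bimodular for every $\psi\in S$.

Fix $w\in\mathcal G_\delta$, and put $\psi:=w\varphi w^*$ and $v:=u_\psi w$. Since $N_\psi=wNw^*$, we have
$$\Phi^\omega(vav^*y)=waw^*\Phi^\omega(y),\qquad\Phi^\omega(ya)=\Phi^\omega(y)a,\qquad a\in N,\ y\in M^\omega.$$
So $y\mapsto w^*\Phi^\omega(vy)$ is $N$-bimodular. In particular, $b:=w^*\Phi(v)$ belongs to $B$. We show that $b$ is a unitary.

The normal functional $f(y):=\varphi^\omega(w^*\Phi^\omega(vy))$ is invariant under conjugation by $\cU(N)$. Let $E_1$ and $E_2$ be the $\varphi^\omega$-preserving expectations of $M^\omega$ onto $N'\cap M^\omega$ and $M$. Since $E_1(y)$ lies in the closed convex hull of the $\cU(N)$-orbit of $y$, we have $f=f\circ E_1$. By \eqref{eq-ultra}, we also have $f=f\circ E_2$. By von Neumann's theorem on alternating projections, $(E_2E_1)^k(y)\to E_B(y)$ strongly for $y\in M$. Thus
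$$\varphi(w^*\Phi(vy))=f(E_B(y))=\varphi(bE_B(y))=\varphi(by),\qquad y\in M.$$
Taking $y=v^*c$ with $c\in B$ gives $E_B(w^*)=bE_B(v^*)$. On the other hand, $\varphi(vc)=\varphi(\Phi(vc))=\varphi(wbc)$ for $c\in B$, so $E_B(v)=E_B(w)b$. Together, these give $E_B(w)=E_B(w)bb^*$. Since $\|w-1\|<1$, the element $E_B(w)$ is invertible, and so $b$ is a unitary.

Now $vb^*$ is a unitary with $\Phi(vb^*)=w$. Lemma \ref{lem-positive}, applied to $\Phi^\omega$, shows that $vb^*\in D(\Phi)$. Hence the range of the faithful normal $*$-homomorphism $\Phi|_{D(\Phi)}$ contains $\mathcal G_\delta$, and is equal to $M$. Let $\pi$ be its inverse.
\end{proof}

\begin{proof}[{\bf Proof of (2)$\Rightarrow$(3) when $M$ has no type I summand}]
The map $\pi\circ\Phi$ is a $\varphi$-preserving conditional expectation onto $\pi(M)$, and $\varphi\circ\pi=\varphi$. So $\pi$ commutes with $\sigma^\varphi$. For $a=(a_n)_n\in\AC_\varphi(M)$, Proposition \ref{prop-key} gives
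$$\lim_{n\to\omega}\varphi(\pi(a_n)^*a_n)=\lim_{n\to\omega}\varphi(a_n^*\Phi(a_n))=\|a\|_{\varphi^\omega}^2.$$
Since this holds for every $\omega$, we get $\pi(a_n)\approx a_n$.

Consider the embedding
$$\iota\colon M\ni x\mapsto\begin{bmatrix}x&0\\0&\pi(x)\end{bmatrix}\in M\otimes\M_2.$$
It has the faithful expectation $(x_{ik})\mapsto\frac12\iota(x_{11}+\Phi(x_{22}))$, which extends $\varphi$ to $\varphi\otimes\mathrm{tr}$. Put $Q:=\iota(M)'\cap(C_\varphi(M)\otimes\M_2)$. By Theorem \ref{thm-BC}, the algebra $\mathcal B$ of elements that asymptotically commute with $\iota(\AC_\varphi(M))$ is generated by $Q$ and the unitaries $\lambda_t\otimes1$.

Since $\pi(a_n)\approx a_n$, we have $e_{21}\in\mathcal B$. The corner $e_{11}\mathcal Be_{11}$ is abelian, by Theorem \ref{thm-BC} for the inclusion $M\subset M$. So $e_{11}$ and $e_{22}$ are abelian projections with central support $1$ in $\mathcal B$. They belong to $Q$ and are abelian there too. The unitaries $\lambda_t\otimes1$ normalize $Q$ and commute with $e_{ii}$. Hence the central support of $e_{ii}$ in $Q$ is central in $\mathcal B$, and is equal to $1$. It follows that $e_{11}$ and $e_{22}$ are equivalent in $Q$. This means that there is a unitary $U\in C_\varphi(M)$ with $\pi(x)=UxU^*$ for all $x\in M$.

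We have $U^*\widehat\sigma_s(U)\in M'\cap C_\varphi(M)=\cZ(C_\varphi(M))$, so $\Ad(U)$ commutes with $\widehat\sigma$. Therefore $\pi(M)=UMU^*=M$. Thus $\pi$ is an automorphism that is inner in the core, and $T(\psi)=\psi\circ\pi^{-1}=\pi(\psi)$.
\end{proof}

\begin{proof}[{\bf Proof of (2)$\Rightarrow$(3) when $M=L^\infty(X)\ovt\B(H)$}]
Since $\Phi$ is faithful, it restricts to an injective, hence isometric, Jordan $*$-homomorphism on $J(\Phi)$. Its range $\mathcal K$ is $\sigma$-weakly closed. By Proposition \ref{prop-key}, $\mathcal K$ contains $M_\psi$ for all $\psi\in S$, and in particular $wM_\varphi w^*$ for all $w\in\mathcal G_\delta$. Differentiating at $w=1$, we get $[h,a]\in\mathcal K$ for $a\in M_\varphi$ and $h\in\mathcal H$, and then for all $h\in M$.

Diagonalizing the density of $\varphi$ measurably, we find a partition of unity $(e_i)_i$ in $M_\varphi$ by abelian projections of central support $1$. Then $\mathcal K$ contains $e_iMe_i=\cZ(M)e_i\subset M_\varphi$, and also $e_iMe_k=[e_i,e_iMe_k]$ for $i\ne k$. So $\mathcal K=M$.

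The inverse $\pi\colon M\to J(\Phi)$ is a Jordan $*$-isomorphism that is the identity on $M_\varphi$. For $i\ne k$ it therefore preserves the self-adjoint part of $e_iMe_k+e_kMe_i$, which is isomorphic to $L^\infty(X,\R^2)$. There it is given by a field of isometries of the plane, so it is onto. Hence $J(\Phi)=M$, and $\Phi$ is a Jordan automorphism fixing the center. By \cite{Ka51}, it is an automorphism on one summand and an anti-automorphism on the complement. Since center-fixing automorphisms of type I algebras are inner, item (3) follows.
\end{proof}

\section{Proof of Theorem \ref{thmA}: (3)$\Rightarrow$(1), and of Corollary \ref{corB}}

The implication (1)$\Rightarrow$(2) is Baire's theorem. For automorphisms of factors, (3)$\Rightarrow$(1) goes back to \cite{HS88}. We give a proof in the general case.

\begin{proof}[{\bf Proof of (3)$\Rightarrow$(1)}]
On a type I algebra every state is unitarily conjugate to a diagonal one, and diagonal states are fixed by the transposition. So $\psi\circ j\sim\psi$ for all $\psi$.

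Let $\theta=\Ad(U)|_M$ and $\psi\in\cS(M)$. Choose a faithful state $\varphi$ such that $\psi$ is a multiple of $e\varphi e$ for a projection $e\in M_\varphi$, and realize the core as $C_\varphi(M)$. As above, $c_s:=U^*\widehat\sigma_s(U)$ is central, and it is a cocycle for $\widehat\sigma$. On the abelian algebra $D:=\cZ(C_\varphi(M))\vee\{\lambda_t\}''$, the action $\widehat\sigma$ is a dual action, because $\widehat\sigma_s(\lambda_t)=e^{-\ri st}\lambda_t$. It is thus conjugate to the translation on $D^{\widehat\sigma}\ovt L^\infty(\R)$, for which every unitary cocycle is a coboundary. Take $z\in\cU(D)$ with $\widehat\sigma_s(z)=c_sz$. Then $u:=Uz^*$ lies in $M$.

The automorphism $\Ad(z)$ commutes with $\widehat\sigma$, preserves the dual weight of $\varphi$, and fixes $e$. So its restriction to $M$ preserves $\varphi$ and $\psi$. We conclude that $\theta(\psi)=u\psi u^*$.
\end{proof}

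\begin{proof}[{\bf Proof of Corollary \ref{corB}}]
The core is a factor. So if $U$ implements an automorphism of $M$, then $\widehat\sigma_s(U)=e^{-\ri st}U$ for some $t\in\R$, and $U\in\cU(M)\lambda_t$. Now apply Theorem \ref{thmA}.
\end{proof}

\section{Proof of Theorem \ref{thmC}}

A faithful functional is \textit{ergodic} if its centralizer is $\C$. On a type $\rm III_1$ factor with separable predual, the ergodic states form a dense $G_\delta$ subset of the state space, and their modular groups are weakly mixing \cite[Theorem A and Lemma 2.1]{MV23}. We use three facts about faithful positive functionals.
\begin{itemize}
\item[(I1)] If $\psi,\psi'$ are ergodic and $I(\psi',\psi)\ne0$, then $\psi'\sim\psi$, and so $\psi'(1)=\psi(1)$. Indeed, $x^*x\in M_\psi$ and $xx^*\in M_{\psi'}$ for $x\in I(\psi',\psi)$.
\item[(I2)] We have $I(r\psi',\psi)\ne0$ for only countably many $r>0$, because the relative modular operator has countable point spectrum.
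\item[(I3)] If $\varphi_0$ is ergodic, then $I(\varphi_0\otimes\rho',\varphi_0\otimes\rho)=1\otimes I(\rho',\rho)$, by weak mixing.
\end{itemize}

\subsection*{Toeplitz operators}

Let $\eta>0$ and $\ell:=2\pi/\eta$. Let $\gamma_\eta$ be the state on $\B(\ell^2(\Z_{\ge0}))$ with diagonal density $((1-e^{-\eta})e^{-\eta p})_{p\ge0}$. For a bounded measurable $\ell$-periodic function $f$ with values in a von Neumann algebra, put
$$\widehat f(m):=\frac1\ell\int_0^\ell e^{-\ri m\eta\tau}f(\tau)\,d\tau,\qquad\cT(f):=\sum_{p,q\ge0}\widehat f(p-q)\otimes e_{pq}.$$
Then $\|\cT(f)\|\le\|f\|_\infty$ and $\cT(f)^*=\cT(f^*)$. For any state $\chi$, we have
\begin{equation}\label{eq-Toeplitz}
\|\cT(f)\|^2_{\chi\otimes\gamma_\eta}=\chi(q(f)),\quad\text{where}\quad q(f):=\sum_{m\in\Z}\min(1,e^{m\eta})\widehat f(m)^*\widehat f(m)\le\frac1\ell\int_0^\ell f^*f\,d\tau.
\end{equation}

\begin{lem}\label{lem-Toeplitz}
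Let $\chi$ be a faithful state and $z$ a contraction. Put $f(\tau):=\sigma^\chi_\tau(z)$ for $0\le\tau<\ell$, and
$$k:=\cT(f)\otimes e_{12}+\cT(f)^*\otimes e_{21},\qquad\widetilde\chi:=\chi\otimes\gamma_\eta\otimes\mathrm{tr}.$$
Then $k$ is a self-adjoint contraction, and $\|k\widetilde\chi-\widetilde\chi k\|\to0$ as $\eta\to0$.
\end{lem}
\begin{proof}
The modular automorphism of $\chi\otimes\gamma_\eta$ at time $t$ sends $\cT(f)$ to $\cT(f_t)$, where $f_t(\tau):=\sigma_t^\chi(f(\tau-t))$. On $[0,\ell)$, the functions $f_t$ and $f$ agree outside a set of length at most $|t|$. So \eqref{eq-Toeplitz} gives $\|\sigma_t^{\widetilde\chi}(k)-k\|^2_{\widetilde\chi}\le4|t|/\ell$.

Let $\xi$ be the canonical vector of $\widetilde\chi$, and let $\nu$ be the spectral measure of $\log\Delta_{\widetilde\chi}$ at $k\xi$. By the estimate above, $\nu$ concentrates at $0$ as $\eta\to0$. Since $k=k^*$, we have $e^\lambda d\nu(\lambda)=d\nu(-\lambda)$. Therefore
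$$\|k\xi-\xi k\|^2=2\int_{\lambda<0}(1-e^{\lambda/2})^2\,d\nu(\lambda)\to0.\qedhere$$
\end{proof}

\subsection*{A Cantor set of states}

Put $X:=\{0,1\}^\N$.

\begin{prop}\label{prop-Cantor}
Let $M_0$ be a factor with separable predual and put $L:=M_0\ovt R_\infty$. There is a continuous map $x\mapsto\varphi_x$ from $X$ to the ergodic states of $L$ with the following property. If $\theta_0\in\Aut(M_0)$ and $\beta:=\theta_0\otimes\id$ satisfies $\beta(\varphi_x)\sim\varphi_x$ for uncountably many $x$, then $\beta$ is inner.
\end{prop}
\begin{proof}
Write $R_\infty=\overline\bigotimes_{j\ge1}(F_j,\gamma_{\eta_j}\otimes\mathrm{tr})$, where $F_j=\B(\ell^2(\Z_{\ge0}))\otimes\M_2$ and each of $1,\frac12,\frac13,\ldots$ occurs infinitely often among the $\eta_j$. Put $L_n:=M_0\ovt F_1\ovt\cdots\ovt F_n$, and let $E_n\colon L\to L_n$ be the expectation given by the product state on the remaining factors. Fix a contraction $z$ that generates $L$ \cite{Wo69}. Fix dense open sets $O_m\subset\cS(L)$ whose intersection is the set of ergodic states.

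\medskip
\noindent\textit{Step 1: the construction.} For finite binary words $s$ we construct nonempty open sets $V_s\subset O_{|s|}$, of diameter at most $\varepsilon_s:=2^{-|s|}$, such that $\overline{V_{s0}}\cup\overline{V_{s1}}\subset V_s$.

Suppose that $V_s$ is given. Choose $n_s\ge|s|$ and a faithful state $\chi_s\in V_s$ with $\chi_s=\chi_s\circ E_{n_s}$, and put $z_s:=E_{n_s}(z)$. Apply Lemma \ref{lem-Toeplitz} to $\chi_s|_{L_{n_s}}$ and $z_s$, with $\eta=\eta_j$ for some $j>n_s$. We obtain a function $f_s$ of period $\ell_s=2\pi/\eta_j$ and an element $k_s\in L_{n_s}\ovt F_j$. Put $a_s:=\exp(\ri k_s)$. We choose $j$ with $\eta_j$ so small that
$$\ell_s\ge|s|,\qquad\|k_s\chi_s-\chi_sk_s\|\le\varepsilon_s,\qquad a_s\chi_sa_s^*\in V_s.$$
Next, choose an ergodic state $\psi\in V_s$ so close to $\chi_s$ that $\psi':=a_s\psi a_s^*\in V_s$ and
\begin{equation}\label{eq-a}
\sup_{0\le\tau<\ell_s}\|\sigma_\tau^\psi(z_s)-f_s(\tau)\|_{\chi_s}<\varepsilon_s.
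\end{equation}
We have $[D\psi':D\psi]_t=a_s\sigma_t^\psi(a_s^*)$, and $\mu_s:=\psi(a_s^*)$ satisfies $|\mu_s|\ge\cos1$. By the mean ergodic theorem, there is $t_s>0$ such that
\begin{equation}\label{eq-b}
\Big\|\frac1{t_s}\int_0^{t_s}[D\psi':D\psi]_t\,dt-\mu_sa_s\Big\|_{\chi_s}<\varepsilon_s.
\end{equation}
Take for $V_{s0}$ and $V_{s1}$ small neighborhoods of $\psi$ and $\psi'$. We can arrange that \eqref{eq-a} and \eqref{eq-b} hold, with the same $\mu_s$, for all pairs of faithful states in $V_{s0}\times V_{s1}$.

For $x\in X$, let $\varphi_x$ be the unique point of $\bigcap_mV_{x|m}$. It is ergodic and depends continuously on $x$.

\medskip
\noindent\textit{Step 2: the elements $k_s$ are almost fixed.} Suppose that $\beta(\varphi_x)=u_x\varphi_xu_x^*$ for uncountably many $x$. Since $X\times\cU(L)$ is separable, there are such points $x$ and $x_i\ne x$ with $x_i\to x$ and $u_{x_i}\to u:=u_x$. Put $\varphi:=\varphi_x$ and $\beta':=\Ad(u^*)\circ\beta$, so that $\beta'(\varphi)=\varphi$.

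Let $s_i$ be the longest common initial word of $x$ and $x_i$. We write $k_i$ for $k_{s_i}$, and similarly for the other data. One of the states $\varphi_x,\varphi_{x_i}$ lies in $V_{s_i0}$ and the other in $V_{s_i1}$. Call them $\psi_i$ and $\psi_i'$, and call the corresponding unitaries $u_i$ and $u_i'$. Then $\psi_i,\psi_i',\chi_i\to\varphi$ and $u_i,u_i'\to u$. Moreover, $(k_i)_i\in\AC_\varphi(L)$.

By Lemma \ref{lem-cocycle}, applied to the unitaries $u^*u_i$ and $u^*u_i'$, we have
$$\sup_{t\in\R}\|\beta'([D\psi_i':D\psi_i]_t)-[D\psi_i':D\psi_i]_t\|_\varphi\to0.$$
With \eqref{eq-b}, this gives $\beta'(a_i)\approx a_i$. Taking logarithms in the ultrapower, we get $\beta'(k_i)\approx k_i$.

Put $w_i:=E_{n_i}(u)$. Since $w_i\approx u$, we have $\beta(k_i)w_i-w_ik_i\approx0$. The automorphism $\beta$ preserves each $L_n$ and is the identity on each $F_j$. So the $(1,2)$ entry of $\beta(k_i)w_i-w_ik_i$ is $\cT(g_i)$, where
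$$g_i(\tau):=\beta(f_i(\tau))w_i-w_if_i(\tau).$$
By \eqref{eq-Toeplitz}, we obtain $\chi_i(q(g_i))\to0$.

\medskip
\noindent\textit{Step 3: the generator is fixed.} Put $y:=\beta'(z)-z$. Take any $\tau_i\in[0,\ell_i)$ and put $Z_i:=\sigma_{\tau_i}^{\psi_i}(z)$. By \eqref{eq-a}, we have $f_i(\tau_i)\approx Z_i$. The automorphism $\beta_i:=\Ad(u_i^*)\circ\beta$ preserves $\psi_i$, so it commutes with $\sigma^{\psi_i}$. Therefore
$$g_i(\tau_i)\approx\beta(Z_i)u_i-u_iZ_i=u_i\sigma_{\tau_i}^{\psi_i}(\beta_i(z)-z)\approx u_i\sigma_{\tau_i}^{\psi_i}(y).$$
Let $G_i$ be the $\ell_i$-periodic function that equals $\sigma_\tau^{\psi_i}(y)$ on $[0,\ell_i)$. We have shown that $\sup_\tau\|g_i(\tau)-u_iG_i(\tau)\|_{\chi_i}\to0$. By \eqref{eq-Toeplitz}, it follows that $\chi_i(q(G_i))\to0$. As $\|q(G_i)\|\le\|y\|^2$, we also have $\psi_i(q(G_i))\to0$. In other words,
$$\int\min(1,e^\lambda)\,d\nu_i(\lambda)\to0,\qquad\text{where}\quad\nu_i:=\sum_{m\in\Z}\|\widehat G_i(m)\|_{\psi_i}^2\,\delta_{2\pi m/\ell_i}.$$
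For each $t\in\R$, we have
$$\int e^{\ri t\lambda}\,d\nu_i(\lambda)=\frac1{\ell_i}\int_0^{\ell_i}\psi_i(G_i(\tau)^*G_i(\tau+t))\,d\tau=\psi_i(y^*\sigma_t^{\psi_i}(y))+O(|t|/\ell_i),$$
and this converges to $\varphi(y^*\sigma^\varphi_t(y))$. By L\'evy's continuity theorem, $\nu_i$ converges weakly to a measure $\nu$ on $\R$ of mass $\|y\|_\varphi^2$. Since $\int\min(1,e^\lambda)\,d\nu=0$, we get $y=0$. Thus $\beta'$ fixes the generator $z$, and $\beta=\Ad(u)$.
\end{proof}

\subsection*{Passing to a single state}

\begin{lem}\label{lem-integral}
Let $M_0$ be a factor with separable predual. There is a faithful positive functional $\psi$ on $M_0\ovt R_\infty$, with abelian centralizer, such that $(\theta_0\otimes\id)(\psi)\sim\psi$ implies that $\theta_0\otimes\id$ is inner.
\end{lem}
\begin{proof}
Write $R_\infty=R_\infty\ovt R$. Here $R=L^\infty(X,m)\rtimes G$ is the hyperfinite $\rm II_1$ factor, $m$ is the uniform measure, and $G=\bigoplus_\N\Z/2\Z$ acts by translation. Our factor is then $L\ovt R$, with $L$ and $(\varphi_x)_x$ as in Proposition \ref{prop-Cantor}. Write its elements as $y=\sum_gy_g\lambda_g$ with $y_g\in L^\infty(X,L)$. Fix a continuous injection $h\colon X\to[1,2]$ and put
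$$\psi(y):=\int_Xh(x)\varphi_x(y_e(x))\,dm(x).$$

Let $\beta=\theta_0\otimes\id\in\Aut(L)$ and $\psi':=(\beta\otimes\id)(\psi)$, and take $y\in I(\psi',\psi)$. The identity $\psi'(y\lambda_g^*w)=\psi(\lambda_g^*wy)$ for $w\in L^\infty(X,L)$ shows that
$$y_g(x)\in I\big(h(x)\beta(\varphi_x),\,h(gx)\varphi_{gx}\big)\qquad\text{for almost every }x.$$
By (I1), we have $y_g=0$ for $g\ne e$. Taking $\beta=\id$, we see that the centralizer of $\psi$ is $1\otimes L^\infty(X)$. In general, if $y$ is a unitary, then $\beta(\varphi_x)\sim\varphi_x$ for almost every $x$. So $\beta$ is inner by Proposition \ref{prop-Cantor}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmC}}]
Only the implication from left to right needs a proof. Write $M=M_0\ovt P$ with $M_0\cong M$ and $P\cong R_\infty$, and fix an ergodic state $\varphi_0$ on $M_0$. Take $\rho_1,\ldots,\rho_4$ on $P$ as in Proposition \ref{prop-Rinfty}, and put $\varphi_j:=\varphi_0\otimes\rho_j$ for $1\le j\le4$. Let $\varphi_5$ be the functional of Lemma \ref{lem-integral}.

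We first claim that if $\theta(\varphi_j)\sim\varphi_j$ for all $1\le j\le5$, then $\theta$ is the composition of an inner and a modular automorphism. We are free to compose $\theta$ with such automorphisms, so we may assume $\theta(\varphi_1)=\varphi_1$. By (I3) and the almost periodicity of $\rho_1$, the eigenoperators of $\sigma^{\varphi_1}$ generate $1\otimes P$. So $\theta$ preserves $1\otimes P$ and its relative commutant. That is, $\theta=\theta_0\otimes\alpha$ with $\theta_0(\varphi_0)=\varphi_0$. By (I3) again, $\alpha(\rho_j)\sim\rho_j$ for $1\le j\le4$. By Proposition \ref{prop-Rinfty}, after composing $\theta$ with an inner and a modular automorphism we may assume $\alpha=\id$. Then $\theta$ is inner by Lemma \ref{lem-integral}, and the claim is proved.

We now merge the five functionals. Take orthogonal projections $p_1,\ldots,p_5\in\M_8$ of ranks $(d_1,\ldots,d_5)=(1,1,2,1,3)$. By (I2), there are $r_j>0$ such that $I(r_i\varphi_i,r_j\varphi_j)=0$ for $i\ne j$ and such that
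$$\Omega:=\sum_{j=1}^5r_j\,\varphi_j\otimes\Tr(p_j\,\cdot\,)$$
is a state on $M\otimes\M_8\cong M$. Its centralizer is $\bigoplus_jM_{\varphi_j}\otimes\M_{d_j}$. By (I3), the five summands are, in order: a $\rm II_1$ factor, an abelian algebra, an algebra of type $\rm I_2$, an algebra of type $\rm II_1$ with diffuse center, and an algebra of type $\rm I_3$. So every automorphism that preserves $\Omega$ fixes each projection $1\otimes p_j$.

Let $\Theta\in\Aut(M\otimes\M_8)$ satisfy $\Theta(\Omega)\sim\Omega$. We may assume that $\Theta(\Omega)=\Omega$. Write $\Theta=\Ad(U)\circ(\theta\otimes\id)$ with $\theta\in\Aut(M)$. Then $U$ commutes with $1\otimes p_j$, so $\theta(\varphi_j)\otimes\Tr_{d_j}\sim\varphi_j\otimes\Tr_{d_j}$. Let $A$ be the centralizer of $\varphi_j\oplus\theta(\varphi_j)$ on $M\otimes\M_2$. We have just seen that $e_{11}\otimes1$ and $e_{22}\otimes1$ are equivalent in $A\otimes\M_{d_j}$. Since $A$ is finite, $e_{11}$ and $e_{22}$ are equivalent in $A$, that is, $\theta(\varphi_j)\sim\varphi_j$. By the claim, $\theta$ is the composition of an inner and a modular automorphism, and hence so is $\Theta$.
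\end{proof}

\appendix
\section{Four functionals on $R_\infty$}

The use of almost periodic states in the following argument goes back to \cite{HS91,HI22}. Our point is to get by with finitely many functionals whose centralizers are known.

\begin{prop}\label{prop-Rinfty}
There are faithful positive functionals $\rho_1,\ldots,\rho_4$ on $P=R_\infty$ with the following properties.
\begin{enumerate}
\item The functional $\rho_1$ is almost periodic and its centralizer is a $\rm II_1$ factor. The centralizers of $\rho_2$ and $\rho_3$ are abelian. The centralizer of $\rho_4$ is of type $\rm II_1$ with diffuse center.
\item If $\alpha\in\Aut(P)$ satisfies $\alpha(\rho_j)\sim\rho_j$ for all $j$, then $\alpha$ is the composition of an inner and a modular automorphism.
\end{enumerate}
\end{prop}
\begin{proof}
Let $(R,\tau)=\overline\bigotimes_{n\ge1}(\M_2,\mathrm{tr})$. Let $\rho'$ be the faithful normal product state on $R$ whose $n$-th density is proportional to $\mathrm{diag}(1,\exp(2^{-n}))$. Realize $R_\infty$ as
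$$(P,\rho):=\overline\bigotimes_{k\ge0}(R,\rho')=(R,\rho')\ovt(\widetilde P,\widetilde\rho).$$
Then $\rho$ is almost periodic, and the spaces $P(s):=\{x\mid\sigma_t^\rho(x)=e^{\ri st}x\text{ for all }t\}$ are nonzero exactly for $s\in\Lambda:=\Z[1/2]$. The centralizers $Q:=P_\rho$ and $\widetilde Q:=\widetilde P_{\widetilde\rho}$ contain the finite permutations of identical matrix factors, and so they are hyperfinite $\rm II_1$ factors.

Fix a Cantor set $Y\subset[1,2]$ such that $y/y'\notin e^\Lambda$ for distinct $y,y'\in Y$. Let $\chi$ be $\rho$ or $\tau\otimes\widetilde\rho$, and let $a,a'\in P_\chi$ be positive elements with spectrum in $Y$. Writing $\chi_a:=\chi(a\,\cdot\,)$, we have
\begin{equation}\label{eq-Y}
I(\chi_{a'},\chi_a)=\{x\in P_\chi\mid a'x=xa\}.
\end{equation}
Indeed, if $x\in I(\chi_{a'},\chi_a)$, then its component $x_s$ in the $s$-eigenspace of $\sigma^\chi$ satisfies $e^sa'x_s=x_sa$. For $s\in\Lambda\setminus\{0\}$, the spectra of $e^sa'$ and $a$ are disjoint, so $x_s=0$.

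Fix an isomorphism $Q\cong R$. Let $X_n,Z_n\in R$ be the Pauli matrices in the $n$-th factor, and let $X_n',Z_n'$ be the corresponding elements of $Q$. Choose positive elements $a,b\in Q$ and $c\in R$, with spectrum in $Y$, that generate the masas $\{Z_n'\}_n''$, $\{X_n'\}_n''$ and $\{X_n\}_n''$ respectively. Put
$$\rho_1:=\rho,\qquad\rho_2:=\rho_a,\qquad\rho_3:=\rho_b,\qquad\rho_4:=\tau_c\otimes\widetilde\rho.$$
By \eqref{eq-Y}, the centralizers are $Q$, $\{a\}''$, $\{b\}''$ and $\{c\}''\ovt\widetilde Q$. This proves item (1).

Let $\alpha$ be as in item (2). We may assume $\alpha(\rho)=\rho$. By \eqref{eq-Y}, there are $u,v\in\cU(Q)$ such that $\alpha=\Ad(u)$ on $\{a\}''$ and $\alpha=\Ad(v)$ on $\{b\}''$. Take $n$ so large that $u$ and $v$ are within $1/8$ in $\|\cdot\|_2$ of the product $Q_n$ of the first $n$ matrix factors of $Q$. Let $\Gamma$ be the group generated by $X_k'$ and $Z_k'$ for $k>n$. Each $g\in\Gamma$ is, up to sign, a product of $X_k'$'s times a product of $Z_k'$'s, so $\|\alpha(g)-g\|_2\le1/2$. The element $y$ of minimal norm in the closed convex hull of $\{\alpha(g)g^*\mid g\in\Gamma\}$ is then nonzero, and $\alpha(g)y=yg$ for $g\in\Gamma$. Let $(e_{ik})$ be matrix units of $Q_n$. One of the elements $\sum_i\alpha(e_{ik})ye_{li}$ is nonzero, and it intertwines $\alpha$ and $\id$ on all of $Q$. So $\alpha|_Q$ is inner, and we may assume $\alpha|_Q=\id$.

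Let $w\in P(s)$ be a nonzero partial isometry and put $p:=w^*w$. Since $wQw^*\subset Q$, the element $w^*\alpha(w)$ is central in $pQp$. Hence $\alpha(w)=\kappa(s)w$ for a scalar $\kappa(s)$ of modulus one. For $x\in P(s)$ we have $xQw^*\subset Q$, so $(\alpha(x)-\kappa(s)x)Qp=0$. As $Q$ is a factor, $\alpha$ acts on $P(s)$ as multiplication by $\kappa(s)$. For the same reason $P(s)P(s')\ne0$ for $s,s'\in\Lambda$, so $\kappa$ is a character of $\Lambda$.

In particular, $\alpha$ preserves $R\otimes1$ and $\tau\otimes\widetilde\rho$. By $\alpha(\rho_4)\sim\rho_4$ and \eqref{eq-Y}, it agrees on $\{c\}''\otimes1$ with an inner automorphism of $R\ovt\widetilde Q$. Since $(X_n\otimes1)_n$ is a central sequence in this $\rm II_1$ factor, we get
$$|\kappa(2^{-n})-1|=\|\alpha(X_n\otimes1)-X_n\otimes1\|_2\to0.$$
Write $\kappa(2^{-n})=\exp(\ri t_n)$ with $t_n\to0$. Then $t_n=2t_{n+1}$ for large $n$, so there is $t\in\R$ with $\kappa(s)=e^{\ri st}$ for all $s\in\Lambda$. Thus $\alpha=\sigma_t^\rho$.
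\end{proof}

\end{document}
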